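\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lrarr}{\leftrightarrow}
\newcommand{\cmid}{\,|\,}
\newcommand{\indep}{\mathrel{\perp\!\!\!\perp}}
\DeclareMathOperator{\pa}{pa}
\DeclareMathOperator{\sib}{sib}
\DeclareMathOperator{\nb}{nb}
\DeclareMathOperator{\pre}{pre}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{exm}[lem]{Example}

\title{Latent-Free Equivalence via Signed Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

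\begin{document}

\maketitle

\begin{abstract}
We give an elementary and self-contained proof of Evans' theorem that a
discrete hidden variable DAG model has no non-trivial inequality constraints
exactly when it coincides with the model of a DAG without hidden variables.
\end{abstract}

\section{Introduction}

Suppose that some variables of a directed acyclic graph (DAG) model are hidden,
and that their state-spaces are unrestricted. The distributions that can arise
over the other variables form the \emph{marginal model}. Such models are
indexed by the hypergraphs that \citet{evans16} calls mDAGs. When the observed
variables take finitely many values, a marginal model is described by
polynomial equations and inequalities \citep{rosset18}. The equations are known
\citep{evans18}, but the inequalities, of which Bell's are the most famous, are
much harder to find.

It is therefore useful to know which models have no inequalities.
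\citet{evans23} showed that they are precisely those that need no hidden
variables, and this result is a main tool in the classification of causal
structures by \citet{khanna23}. His proof is the only one we know. It relies on
the nested Markov model and its completeness \citep{richardson23, evans18} and
on the orientation theory of partial ancestral graphs \citep{zhang06}, and it
finishes with a case analysis that uses the CHSH inequality, an argument of
\citet{fritz12}, and e-separation.

The proof given here needs none of this theory, nor even m-separation. Its only
outside ingredients are Carath\'eodory's theorem and the inverse function
theorem. It applies to each fixed choice of finite state-spaces, including the
binary one. In the statement, $\M(\G)$ is the marginal model of the mDAG $\G$
(Definitions \ref{dfn:mdag} and \ref{dfn:marginal}), and an \emph{equality
constraint} is a polynomial equation in the probabilities $p(x_V)$.

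\begin{thm} \label{thm:main}
Fix an mDAG $\G$ with vertex set $V$, and a finite state-space for each
variable $X_v$, $v \in V$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\M(\G) = \M(\cH)$ for some DAG $\cH$ with vertex set $V$;
\item[(ii)] there are finitely many equality constraints such that a
distribution lies in $\M(\G)$ if and only if it satisfies them;
\item[(iii)] there are finitely many equality constraints such that a strictly
positive distribution lies in $\M(\G)$ if and only if it satisfies them.
\end{enumerate}
\end{thm}

Evans' theorem is the equivalence of (i) and (ii). We include (iii) so that the
result also covers equations between rational functions, such as nested
constraints, however they are interpreted where a denominator vanishes. A DAG
model is defined by finitely many conditional independences, each a finite
system of quadratic equations, so (i) implies (ii). Clearly (ii) implies (iii).

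The idea for the remaining implication is that a polynomial equation cannot
detect whether the conditional probabilities used to build a distribution are
negative. If there are no inequalities, then we may use negative ones, and two
such constructions restrict the graph enough for $\cH$ to be read off from it.
Negative probabilities are well known to reproduce all non-signalling
correlations in Bell scenarios \citep{abramsky11, alsafi13}, and
\citet{becsi26} study them in general Bayesian networks. We use no results from
these papers; other debts are noted where they arise.

Section \ref{sec:basic} gives definitions and three standard facts about
subgraphs. Section \ref{sec:signed} introduces the signed model and the two
constructions, and Section \ref{sec:main} finds the DAG and proves the theorem.
Section \ref{sec:cont} comments on continuous variables.

\section{Basic concepts for mDAGs} \label{sec:basic}

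\begin{dfn} \label{dfn:mdag}
An \emph{mDAG} $\G$ consists of a DAG on a finite set $V$ and a simplicial
complex on $V$, whose members are called \emph{faces}. Distinct vertices in a
common face are \emph{siblings}, and are joined by a \emph{bidirected edge}
$v \lrarr w$. Two vertices are \emph{adjacent} if one is a parent or sibling of
the other, and a \emph{sink} is a vertex with no children. A non-empty set is
\emph{bidirected-connected} if it is connected by the bidirected edges within
it, and the maximal such sets are the \emph{districts}.
\end{dfn}

We write $\pa(v)$ and $\sib(v)$ for the parents and siblings of $v$, and put
\[
\nb(v) = \{v\} \cup \pa(v) \cup \sib(v).
\]
These operators are extended to sets by taking unions. Thus
$\nb(D) = D \cup \pa(D)$ for a district $D$, and if $v$ is a sink then $\nb(v)$
contains every vertex adjacent to $v$. Given an ordering of $V$, the set of
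vertices before $v$ is denoted by $\pre(v)$.

\subsection{Marginal models}

Let $X_v$ take values in a finite set $\X_v$, which has $m_v$ elements and
contains $0$.

\begin{dfn} \label{dfn:marginal}
Attach independent latent variables $U_B$ to the faces $B$ with at least two
vertices, and let $U_v = (U_B : v \in B)$. A \emph{kernel} for $v$ is a
non-negative function $k_v(x_v \cmid x_{\pa(v)}, U_v)$ whose sum over $x_v$ is
one. The \emph{marginal model} $\M(\G)$ consists of all distributions of the
form
\begin{equation} \label{eqn:model}
p(x_V) = \E \prod_{v \in V} k_v(x_v \cmid x_{\pa(v)}, U_v),
\end{equation}
where the expectation is over the latent variables.
\end{dfn}

One usually gives latent variables only to the maximal faces. This yields the
same model, since $U_B$ can be stored in the variable of any face containing
$B$. If there are no bidirected edges, we recover the usual DAG model.

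As \citet{rosset18} observed, the latent variables can be taken to have
boundedly many values. Indeed, $p$ is the mean of a function of $U_B$ with
values in $\mathbb{R}^d$, where $d = \prod_v m_v$. By Carath\'eodory's theorem
we can replace each $U_B$ in turn by a variable with at most $d+1$ values.
Hence $\M(\G)$ is a continuous image of a compact set, and so is
\emph{closed}.

\subsection{Subgraphs}

For $S \subseteq V$, the \emph{induced subgraph} $\G[S]$ has vertex set $S$ and
keeps the directed edges and faces inside $S$. For a district $D$, let $\G_D$
be the mDAG on $V$ obtained by deleting every edge with an arrowhead outside
$D$; in $\G_D$, the vertices outside $D$ have no parents or siblings. The next
lemma collects standard facts \citep[see][]{tian02, evans16}.

\begin{lem} \label{lem:basic}
Let $p$ be a distribution of $X_V$, and let $D$ be a district of $\G$.
\begin{enumerate}
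\item[(a)] If $p \in \M(\G)$ and $v \in D$ is a sink, then
$X_v \indep X_{V \setminus \nb(D)} \mid X_{\nb(D) \setminus \{v\}}$, and the
margin of $p$ over $V \setminus \{v\}$ lies in $\M(\G[V \setminus \{v\}])$.
\item[(b)] If $X_{V \setminus S} = 0$ almost surely, then $p \in \M(\G)$ if and
only if its margin over $S$ lies in $\M(\G[S])$.
\item[(c)] If $p \in \M(\G)$ and, in some topological ordering,
$X_u \indep X_{\pre(u)}$ for every $u \notin D$, then $p \in \M(\G_D)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every face lies within a district, so (\ref{eqn:model}) factorizes as $p = qr$,
where $q = \E \prod_{w \in D} k_w$ and $r = \E \prod_{w \notin D} k_w$.

(a) The factor $q$ depends only on $x_{\nb(D)}$, and $r$ does not depend on
$x_v$; this gives the independence. Summing (\ref{eqn:model}) over $x_v$ just
removes $k_v$.

(b) If $p \in \M(\G)$, substitute $x_{V \setminus S} = 0$ into the kernels for
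$S$ and drop the other kernels. We obtain $p' \in \M(\G[S])$ with
$p'(x_S) \geq p(x_S, 0)$. Both sides sum to one, so they are equal. For the
converse, give each vertex outside $S$ the point mass at $0$.

(c) Number the vertices in the given order, and define $q_i, r_i$ like $q, r$
but using only the vertices $w \leq i$. Summing out the later vertices gives
$p(x_1, \ldots, x_i) = q_i r_i$. Suppose $p(x_V) > 0$. For $i \in D$ we have
$r_i = r_{i-1}$. For $i \notin D$ we have $q_i = q_{i-1}$, and so
$r_i / r_{i-1} = p(x_i \cmid x_1, \ldots, x_{i-1}) = p(x_i)$. Hence $p$ agrees
on its support with the distribution $q \prod_{i \notin D} p(x_i) \in \M(\G_D)$,
and therefore equals it.
\end{proof}

By (b), a variable with only one state can be deleted from $\G$ and later added
to $\cH$ as an isolated vertex. From now on we assume that
$\{0,1\} \subseteq \X_v$ for every $v$.

\section{Signed model} \label{sec:signed}

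\begin{dfn}
A \emph{signed kernel} is defined like a kernel, except that it is bounded and
real-valued instead of non-negative. A family $(k_v)_{v \in V}$ of signed
kernels \emph{realizes} the function $p$ in (\ref{eqn:model}). The family is
\emph{admissible} if $\E \prod_{v \in W} k_v \geq 0$ for all $W \subseteq V$
and all $x_V$. The \emph{signed model} $\Q(\G)$ is the set of functions
realized by admissible families.
\end{dfn}

Summing in reverse topological order shows that any realized function has total
one. Hence $\Q(\G)$ is a set of distributions, and it contains $\M(\G)$.

\begin{prop} \label{prop:signed}
Suppose that condition (iii) of Theorem \ref{thm:main} holds. Then $\M(\G)$
contains every strictly positive distribution realized by signed kernels, and
$\Q(\G) = \M(\G)$.
\end{prop}

\begin{proof}
Let $(k_v)$ realize $p$, and let $p_t$ be realized by the signed kernels
$(1-t)/m_v + t k_v$. For small $t$ these kernels are strictly positive, so
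$p_t$ satisfies the constraints in (iii). Since $p_t$ is polynomial in $t$, it
satisfies them for every $t$. Thus $p_t \in \M(\G)$ whenever $p_t$ is strictly
positive, and $t = 1$ gives the first claim. If the family is admissible, then
\[
p_t = \sum_{W \subseteq V} t^{|W|}
\Big( \prod_{v \notin W} \frac{1-t}{m_v} \Big) \, \E \prod_{v \in W} k_v > 0
\qquad \text{for } 0 \leq t < 1,
\]
because the term $W = \emptyset$ is positive and the others are non-negative.
As $\M(\G)$ is closed, it contains $p_1 = p$.
\end{proof}

\begin{lem} \label{lem:inherit}
If $\Q(\G) = \M(\G)$, then the same equality holds for each induced subgraph
$\G[S]$, and for $\G_D$ whenever $D$ is a district.
\end{lem}

\begin{proof}
Extend an admissible family for $\G[S]$ by point masses at $0$. The result is
admissible for $\G$, so Lemma \ref{lem:basic}(b) applies. An admissible family
for $\G_D$ is already admissible for $\G$, and so realizes some $p \in \M(\G)$.
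For $u \notin D$ the kernel $k_u$ depends only on $x_u$, so summing out the
vertices after $u$ in a topological ordering of $\G$ shows that
$X_u \indep X_{\pre(u)}$. Now use Lemma \ref{lem:basic}(c).
\end{proof}

\subsection{Two restrictions on the graph}

We specify the kernels in this subsection only for binary arguments. Each of
them gives weight zero to any other value of $x_v$, and reads any other value
of a parent as $0$.

The first construction is a signed version of the perturbations of the uniform
distribution used by \citet{evans18}. Its conclusion is related to the
non-maximality criterion that \citet{khanna23} deduce from Evans' theorem.

\begin{lem} \label{lem:parity}
Suppose that $\Q(\G) = \M(\G)$. Let $C$ be bidirected-connected, and let
$S \subseteq C \cup \pa(C)$ be such that every vertex of $C \setminus S$ has a
child in $C$. Then $\G[S]$ is connected by its directed and bidirected edges.
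\end{lem}

\begin{proof}
Let $\pi_v$ be uniform on $\{0,1\}$ for $v \in S$, and the point mass at $0$
otherwise. Write $\chi = \prod_{v \in S} (-1)^{x_v}$. We show that
$(1 + \chi) \prod_v \pi_v$ belongs to $\Q(\G)$.

For $c \in C$, start with the function $f_c = \pi_c(0) (-1)^{x_c}$. For each
$w \in C \setminus S$, choose a child $c \in C$ and multiply $f_c$ by
$\one\{x_w = 0\}$. For each $w \in S \setminus C$, choose a child $c \in C$ and
multiply $f_c$ by $(-1)^{x_w}$. Then each $f_c$ is a function of
$(x_c, x_{\pa(c)})$ that sums to zero over $x_c$, and
\[
\prod_{c \in C} f_c = \chi \prod_{c \in C} \pi_c.
\]

Next take a spanning tree of $C$ made of bidirected edges. Put independent
uniform signs on its edges, and let $\sigma_c$ be the product of the signs at
$c$. For $A \subseteq C$, the expectation $\E \prod_{c \in A} \sigma_c$ is one
if $A$ is $\emptyset$ or $C$. Otherwise it is zero, because some edge of the
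tree has exactly one end in $A$. The signed kernels
$k_c = \pi_c + \sigma_c f_c$ for $c \in C$, and $k_v = \pi_v$ for $v \notin C$,
therefore satisfy
\[
\E \prod_{v \in W} k_v =
\begin{cases}
(1 + \chi) \prod_{v \in W} \pi_v & \text{if } C \subseteq W, \\
\prod_{v \in W} \pi_v & \text{otherwise.}
\end{cases}
\]
So they are admissible and realize the stated distribution.

By Lemma \ref{lem:basic}(b), $\M(\G[S])$ now contains the uniform distribution
on the binary vectors with even sum. If $S$ split into two non-empty parts with
no edge between them, the parts would be independent by (\ref{eqn:model}). But
their parities are equal and not constant.
\end{proof}

The second construction is the box of \citet{popescu94}. The contradiction at
the end of the proof is the usual one from Bell's theorem.

\begin{lem} \label{lem:bell}
Suppose that $\Q(\G) = \M(\G)$, and that $b \lrarr c$ are sinks. Then one of
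$\nb(b)$ and $\nb(c)$ contains the other.
\end{lem}

\begin{proof}
Suppose instead that $a \in \nb(b) \setminus \nb(c)$ and
$d \in \nb(c) \setminus \nb(b)$. By Lemma \ref{lem:inherit} we may assume that
$V = \{a,b,c,d\}$. Since $b$ and $c$ are sinks, $a$ is not adjacent to $c$ and
$b$ is not adjacent to $d$. In particular, no face has three vertices. Let $p$
be uniform on the eight binary solutions of
\begin{equation} \label{eqn:pr}
x_b + x_c = x_a x_d \pmod 2.
\end{equation}

We first show that $p \in \Q(\G)$. Make $X_a$ and $X_d$ independent fair bits,
and give $b$ a copy $y_a$ of $x_a$. This is immediate if $a \to b$; otherwise
let $a$ output a latent fair bit $y_a$ attached to $a \lrarr b$. In the same
way, give $c$ a copy $y_d$ of $x_d$. Attach independent fair bits $R, T$ to
$b \lrarr c$, and put
\[
k_b = \tfrac12 + (-1)^{x_b + R} \, \one\{T = y_a\}, \qquad
k_c = \one\{x_c = R + T y_d \bmod 2\}.
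\]
Averaging over $R$ and $T$ turns each of $k_b$ and $k_c$ into $\frac12$, and
turns $k_b k_c$ into $\frac14 \big(1 + (-1)^{x_b + x_c + y_a y_d}\big)$. Hence
the family is admissible and realizes $p$.

It follows that $p \in \M(\G)$. Represent $p$ by ordinary kernels and finite
latent variables, and condition on a value of $U_{\{b,c\}}$ that has positive
probability. We obtain $p' \in \M(\G')$, where $\G'$ is $\G$ without the edge
$b \lrarr c$. Under $p'$, equation (\ref{eqn:pr}) still holds, and $(X_a, X_d)$
is still uniform on $\{0,1\}^2$ because $b$ and $c$ are sinks. We claim that
\begin{equation} \label{eqn:ci}
X_b \indep (X_c, X_d) \mid X_Z \quad \text{under } p',
\qquad \text{for } Z = \{a\} \text{ or } Z = \emptyset.
\end{equation}
\begin{itemize}
\item Suppose that $a \notin \sib(b)$ or $d \notin \nb(a)$. Then in $\G'$ the
district $D$ of $b$ has $\nb(D) = \{a,b\}$, and Lemma \ref{lem:basic}(a) gives
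(\ref{eqn:ci}) with $Z = \{a\}$.
\item Suppose that $a \lrarr b$ and $d \in \nb(a)$. Let $C = \{a,b,d\}$ if
$a \lrarr d$, and otherwise let $C = \{a,b\}$, in which case $d \to a$. Any
child of $a$ lies in $C$. If there were one, Lemma \ref{lem:parity} with
$S = \{b,d\}$ would make $b$ and $d$ adjacent. So $a$ is a sink, and summing it
out of $\G'$ leaves $b$ isolated. This gives (\ref{eqn:ci}) with
$Z = \emptyset$.
\end{itemize}

Given any possible value of $X_Z$, some event $\{X_c = y, X_d = 0\}$ has
positive probability. On this event $X_b = y$ by (\ref{eqn:pr}), so by
(\ref{eqn:ci}) we have $X_b = y$ almost surely given that value of $X_Z$. Thus
$X_b = \beta(X_a)$ under $p'$ for some function $\beta$, and by symmetry
$X_c = \gamma(X_d)$ for some $\gamma$. Then $\beta(i) + \gamma(j) = ij \pmod 2$
for all $i, j \in \{0,1\}$. Adding these four equations gives $0 = 1$.
\end{proof}

\begin{exm}
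The instrumental graph, $a \to b \to c$ with $b \lrarr c$, violates the
conclusion of Lemma \ref{lem:parity} for $C = \{b,c\}$ and $S = \{a,c\}$. If
$\G$ is $a \to b \to c \to d$ with $b \lrarr d$, then $\G_{\{b,d\}}$ is
$a \to b \lrarr d \gets c$, which violates the conclusion of Lemma
\ref{lem:bell}. Both models therefore have non-trivial inequalities.
\end{exm}

\section{mDAGs without inequality constraints} \label{sec:main}

\subsection{Perfect orderings}

\begin{dfn}
A sink $v$ with district $D$ is \emph{perfect} if $\nb(v) = \nb(D)$. An
ordering of $V$ is \emph{perfect} if each $v$ is a perfect sink of
$\G[\pre(v) \cup \{v\}]$. Such an ordering is necessarily topological.
\end{dfn}

The choice of a largest neighbourhood in the next proof is the classical
argument for graphs with no induced path or cycle on four vertices
\citep{wolk65}. The same condition decides when a purely bidirected graph is
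Markov equivalent to a DAG \citep{pearl94}.

\begin{prop} \label{prop:order}
If $\Q(\G) = \M(\G)$, then $\G$ has a perfect ordering.
\end{prop}

\begin{proof}
By Lemma \ref{lem:inherit} and induction, it is enough to find one perfect
sink. Let $D$ be a district, and let $K$ be the set of its vertices that have
no child in $D$. We first find $b_D \in K$ with $\nb(b_D) = \nb(D)$. For this
we work in $\G_D$, where the vertices of $K$ are sinks and the sets $\nb(c)$,
$c \in D$, are unchanged. Lemmas \ref{lem:parity} and \ref{lem:bell} apply to
$\G_D$ by Lemma \ref{lem:inherit}.

Use Lemma \ref{lem:parity} with $C = D$. Taking $S = K$ shows that $K$ is
bidirected-connected, since it contains no directed edges. Taking
$S = K \cup \{u\}$ shows that each $u \in \nb(D) \setminus K$ is adjacent to a
vertex of $K$. As these are sinks, $\nb(K) = \nb(D)$.

Choose $b \in K$ with $|\nb(b)|$ as large as possible. Suppose that $c \in K$
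satisfies $\nb(c) \subseteq \nb(b)$, and that $c' \in K$ is a sibling of $c$.
Then $c'$ is a sink in $\nb(b)$, so it is $b$ or a sibling of $b$. By Lemma
\ref{lem:bell} and the choice of $b$, we have $\nb(c') \subseteq \nb(b)$.
Starting from $c = b$ and using the connectedness of $K$, we get
$\nb(b) = \nb(K) = \nb(D)$. Put $b_D = b$.

Now return to $\G$, and let $v = b_D$ be the last of the chosen vertices in
some topological ordering. It has no child in $D$. If it had a child in another
district $D'$, then $v \in \nb(D') = \nb(b_{D'})$. Since $v \notin D'$, this
would mean $v \to b_{D'}$, contrary to the choice of $v$. So $v$ is a perfect
sink.
\end{proof}

\subsection{Proof of the main result}

A perfect ordering gives a DAG whose model contains $\M(\G)$. We obtain
equality by showing that $\M(\G)$ contains an open piece of that model. As in
\citet{evans18}, this is done by expanding to first order at the uniform
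distribution; here the perfect ordering allows a direct calculation.

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show that (iii) implies (i). By Propositions \ref{prop:signed}
and \ref{prop:order}, $\G$ has a perfect ordering. Let $\cH$ be the DAG in
which $v$ has the parent set $P_v = \nb(v) \cap \pre(v)$. Applying Lemma
\ref{lem:basic}(a) from the last vertex to the first shows that every
$p \in \M(\G)$ satisfies $X_v \indep X_{\pre(v) \setminus P_v} \mid X_{P_v}$
for all $v$. Hence $\M(\G) \subseteq \M(\cH)$.

Let $\Theta$ be the vector space of families $\theta = (\theta_v)_{v \in V}$ of
real functions $\theta_v(x_v \cmid x_{P_v})$ that sum to zero over $x_v$. For
$\theta \in \Theta$ and strictly positive $p$, define
\[
\psi(\theta) = \prod_{v \in V} \Big( \frac{1}{m_v} + \theta_v \Big), \qquad
\kappa(p) = \Big( p(x_v \cmid x_{P_v}) - \frac{1}{m_v} \Big)_{v \in V}
\in \Theta.
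\]
Then $\kappa(\psi(\theta)) = \theta$ for small $\theta$, and
$\psi(\kappa(p)) = p$ for every strictly positive $p \in \M(\cH)$.

We imitate $\psi$ by signed kernels for $\G$. Each
$s \in P_v \setminus \pa_\G(v)$ is a sibling of $v$. Attach to the edge
$s \lrarr v$ a uniform variable $U_{sv}$ on $\X_s$, which $v$ will use in place
of $x_s$. Let $\tilde\theta_v$ be $\theta_v$ with these substitutions made, and
put
\[
g_s = \frac{1}{m_s} + \sum_{v \,:\, s \in P_v \setminus \pa_\G(v)}
\Big( \one\{U_{sv} = x_s\} - \frac{1}{m_s} \Big).
\]
The signed kernels $g_v + \tilde\theta_v$ realize a function $\varphi(\theta)$
that is polynomial in $\theta$. Different $g_s$ involve disjoint sets of latent
variables, so $\varphi(0) = \prod_s \E g_s$ is the uniform distribution
$\psi(0)$. The linear part of $\varphi$ is
\[
\sum_{v \in V} \E \Big[ \tilde\theta_v \prod_{s \neq v} g_s \Big]
= \sum_{v \in V} \theta_v \prod_{s \neq v} \frac{1}{m_s}.
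\]
To see this for the term $v$, first average over the latent variables that do
not appear in $\tilde\theta_v$. This turns $g_s$ into $\one\{U_{sv} = x_s\}$ if
$s \in P_v \setminus \pa_\G(v)$, and into $1/m_s$ otherwise. Averaging over
each remaining $U_{sv}$ then replaces it by $x_s$ and contributes a factor
$1/m_s$.

Thus $\varphi$ and $\psi$ agree to first order at $0$, so the derivative of
$\kappa \circ \varphi$ at $0$ is the identity. By the inverse function theorem,
every sufficiently small $\eta \in \Theta$ equals $\kappa(\varphi(\theta))$ for
some $\theta$ with $\varphi(\theta)$ strictly positive. Proposition
\ref{prop:signed} gives $\varphi(\theta) \in \M(\G) \subseteq \M(\cH)$, and
therefore $\psi(\eta) = \varphi(\theta) \in \M(\G)$.

It follows that $\psi(\eta)$ satisfies the constraints in (iii) for all $\eta$
near $0$. As $\psi$ is polynomial, it satisfies them for all
$\eta \in \Theta$. So $\M(\G)$ contains every strictly positive member of
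$\M(\cH)$. These are dense in $\M(\cH)$, as one sees by mixing each kernel with
the uniform one, and $\M(\G)$ is closed. Hence $\M(\G) = \M(\cH)$.
\end{proof}

\begin{rmk}
Any perfect ordering can be used in this proof, and perfection is a property of
the graph alone. So the same $\cH$ serves for every choice of state-spaces for
which (iii) holds. A perfect ordering does not by itself rule out inequalities.
In the triangle with three bidirected edges and no larger face, every ordering
is perfect and $\cH$ is complete, but the model does not contain three
perfectly correlated fair bits \citep{fritz12}.
\end{rmk}

\section{The continuous case} \label{sec:cont}

\citet{evans23} asks whether the theorem extends to variables that are not
discrete, and our argument does not settle this. Finiteness is used to give a
meaning to polynomial constraints, to show that $\M(\G)$ is closed, and to apply
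the inverse function theorem. In addition, the distributions in Lemmas
\ref{lem:parity} and \ref{lem:bell} are atomic, so a version for continuous
densities would need different test distributions or an approximation argument.

\end{document}
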